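# PREHOMOGENEOUS VECTOR SPACES AND NORM MAPS

Claude

*Autonomous unpublished manuscript*

**Introduction**

Throughout, $k$ is an arbitrary field and $k_1$ is an étale $k$–algebra of degree $d$. We study the rational orbits of $G=\mathrm{GL}(n)_{k_1}\times\mathrm{GL}(m)_k$ in three representations $V$:

(1) $(d,n,m)=(2,2,2)$, pairs of binary Hermitian forms over $k_1$,

(2) $(d,n,m)=(3,2,1)$, the twist of $k^2\otimes k^2\otimes k^2$ by $k_1$,

(3) $(d,n,m)=(2,3,2)$, pairs of ternary Hermitian forms over $k_1$.

For an étale algebra $A$, the group $\mathrm{GL}(n)_A$ is viewed over $k$ by restriction of scalars. Otherwise a subscript $R$ indicates points in a commutative $k$–algebra $R$. We write $K$ for a separable closure of $k$, $V^{\mathrm{ss}}$ for the semistable locus, $G_x$ for the stabilizer of $x$, and $G_x^0$ for its identity component. If $L$ is an étale $k$–algebra, then $\widetilde L=k_1\otimes L$ and $\mathrm N:\widetilde L\to L$ is the norm.

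For split $k_1$ the semistable orbits were found by Wright and Yukie [12]. Kable and Yukie [8, (2.11), (3.13), (4.9)] found them when $k$ is infinite and $k_1$ is a field. In the language of étale algebras, their theorem says that $G_k\backslash V_k^{\mathrm{ss}}$ maps onto the set of isomorphism classes of étale algebras $L$ of degree $n$. The fiber over $L$ is a point in case (1), and is
$$\mathrm{Aut}_k(L)\,\backslash\,L^\times/\,k^\times\mathrm N(\widetilde L^\times)$$
in cases (2), (3). Their proof computes a stabilizer and its Galois cohomology for each space and each type of $L$. Taniguchi [10] streamlined the cohomological part. Gan and Savin [5] studied the space (2), with a slightly different group, through twisted composition algebras in characteristic not $2$ or $3$. Pollack [9] reproved the parametrizations for (2), (3) in characteristic zero, using polynomial identities called lifting laws.

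We give one linear algebra argument for all three spaces, all $L$ and all $k$. It also gives the stabilizers and the orbit representatives. The algebra $L$ is obtained as the solution space of a system of linear equations attached to $x$, and $x$ turns out to be the norm $\widetilde L\to L$ followed by a linear map.

Two ideas are borrowed. Presenting these tensors as a multiplication followed by a projection goes back to Bhargava [2], [3], and was extended in [11], [9]. The solution space is the *centroid* of a tensor, a variant of Harrison's center of a form [6]. For its use in recognizing multiplication tensors, see [7], [1]. Our contribution is to define it over $k$ for the twisted spaces and to derive the whole classification from it.

The proof is in §1. In §§2–4 we read off the statements of [8] for cases (1)–(3), and in §5 we compare the methods.

## §1. Rational orbits and the centroid

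Let $M=k_1^n$, written as row vectors. The $k$–homomorphisms $\sigma_1,\dots,\sigma_d:k_1\to K$ identify $M_K$ with $(K^n)^d$, and we write $z=(z^{(1)},\dots,z^{(d)})$. In all three cases $V$ is the space of polynomial maps $x:M\to k^m$ over $k$ satisfying $x(uz)=\mathrm N_{k_1/k}(u)x(z)$ identically in $u\in k_1$ and $z$. Identities between polynomial maps are always meant coefficientwise. Thus $V_K$ is the space of $d$–linear maps $(K^n)^d\to K^m$. The action is
$$((g,h)x)(z)=h\,x(zg).$$

These are the representations of [8]. In cases (1), (3) the two components of $x(z)$ are $z^{(1)}x_l\,{}^tz^{(2)}$ for Hermitian matrices $x_1,x_2$. In case (2), $x(z)=\sum x_{ijl}z^{(1)}_iz^{(2)}_jz^{(3)}_l$, where the cube $(x_{ijl})$ is fixed by the twisted Galois action. In this case let $x_l$ be the matrix $(x_{ijl})_{i,j}$. In every case $x$ is *semistable* if the binary form
$$F_x(v)=\det(v_1x_1+v_2x_2)$$
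has non-zero discriminant $\Delta(x)$. This condition is invariant under $G_K$.

**Lemma (1.1)** *An element $x\in V_K$ is semistable if and only if, for suitable bases of the $d$ factors $K^n$,*

(1.2) $$x(z)=\sum_{i=1}^n z_i^{(1)}\cdots z_i^{(d)}\,c_i,$$

*where any $m$ of the vectors $c_1,\dots,c_n\in K^m$ are linearly independent.*

*Proof.* Let $x$ be semistable. An invertible linear change of $v$ replaces $x_1,x_2$ by $y_1,y_2$ with $y_1$ invertible. The characteristic polynomial of $y_2y_1^{-1}$ is separable, so $py_2y_1^{-1}p^{-1}$ is diagonal for some $p\in\mathrm{GL}(n,K)$. With $q=y_1^{-1}p^{-1}$, both matrices $py_lq$ are diagonal, and hence so are both $px_lq$.

If $x_1,x_2$ are diagonal and their $i$–th diagonal entries form the column $b_i\in K^2$, then $F_x(v)=\prod_i(vb_i)$. Such an $x$ is therefore semistable exactly when the $b_i$ are pairwise independent. Taking $c_i=b_i$ settles cases (1), (3).

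In case (2), if $b_1,b_2$ are independent, we use $z^{(3)}b_1,z^{(3)}b_2$ as coordinates on the third factor and get (1.2) with $c_1=c_2=1$. Conversely, (1.2) gives $F_x(v)=c_1c_2v_1v_2$.

Q.E.D.

For $a\in\mathrm M(n,k_1)$, let $\partial_ax$ be the coefficient of $\varepsilon$ in $x(z+\varepsilon za)$. The *centroid* of $x\in V_k$ is

(1.3) $$L_x=\{a\in\mathrm M(n,k_1)\mid \partial_{ua}x=0\text{ for all }u\in k_1\text{ with }\mathrm{Tr}_{k_1/k}(u)=0\}.$$

The equations are $k$–linear in $a$ and in $u$, so the centroid commutes with extension of scalars to any $R$. Over any $R$ we also have $\partial_a((g,h)x)=(g,h)\,\partial_{g^{-1}ag}x$. Therefore

(1.4) $$L_{(g,h)x}=gL_xg^{-1}.$$

**Lemma (1.5)** *In the bases of Lemma* (1.1), *the centroid of $x$ over $K$ consists of the elements $(a,\dots,a)\in\mathrm M(n,K)^d$ with $a$ diagonal.*

*Proof.* For $u=(u_1,\dots,u_d)$ and $a=(a_1,\dots,a_d)$ we have $\partial_{ua}x=\sum_j u_jX_j$, where
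$$X_j(z)=x(z^{(1)},\dots,z^{(j)}a_j,\dots,z^{(d)}).$$
The trace of $u$ is $\sum u_j$, so (1.3) says that $X_1=\cdots=X_d$. Equal diagonal matrices satisfy this condition. For the converse, write $f_1,\dots,f_n$ for the chosen basis of each factor.

If $d=2$, evaluating $X_1=X_2$ at $(f_i,f_j)$ gives $(a_1)_{ij}c_j=(a_2)_{ji}c_i$. The $c_i$ are pairwise independent, so $a_1,a_2$ are diagonal and equal.

If $d=3$, then $X_1(f_i,f_j,f_j)=(a_1)_{ij}c_j$, while $X_2(f_i,f_j,f_j)$ is $0$ for $i\ne j$ and $(a_2)_{jj}c_j$ for $i=j$. Since $c_j\neq0$, the matrix $a_1$ is diagonal, with the same diagonal as $a_2$. The same holds for any ordered pair of factors.

Q.E.D.

Now let $L$ be an étale algebra of degree $n$, and let $\lambda:L\to k^m$ be a linear map with kernel $P$. A $k_1$–basis of $\widetilde L$ identifies $\widetilde L$ with $M$, and then

(1.6) $$x=\lambda\circ\mathrm N$$

is an element of $V_k$. If $e_1,\dots,e_n$ are the primitive idempotents of $L_K$, then in the corresponding coordinates on $\widetilde L_K=(L_K)^d$,
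$$\mathrm N(z)=\sum_i z_i^{(1)}\cdots z_i^{(d)}e_i.$$
So $x$ has the shape (1.2) with $c_i=\lambda(e_i)$. Any $m$ of these vectors are independent exactly when every non-zero element of $P_K$ has more than $m$ non-zero coordinates. As $m=n$ in case (1) and $m=n-1$ otherwise, this means that

(1.7) $$P=0\ \text{ in case (1)},\qquad P=k\delta\text{ with }\delta\in L^\times\ \text{ in cases (2), (3)}.$$

Call a pair $(L,P)$ *admissible* if it satisfies (1.7). Then $\dim L/P=m$, so a map $\lambda$ with kernel $P$ exists. The choices of $\lambda$ and of the basis are permuted transitively by $G_k$. Hence an admissible pair determines an orbit. This orbit is semistable by Lemma (1.1). By Lemma (1.5), the centroid of (1.6) is $L$, acting on $\widetilde L$ by multiplication.

We can recover $\lambda$ from $x$. Fix $u\in k_1$ of trace $1$. Since $\mathrm N(1+\varepsilon uy)\equiv1+\varepsilon y \pmod{\varepsilon^2}$ for $y\in L$,

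(1.8) $$\lambda(y)=\text{the coefficient of }\varepsilon\text{ in }x(1+\varepsilon uy).$$

The same formula holds for any $R$–linear map $\lambda:L_R\to R^m$.

**Proposition (1.9)** *Every $x\in V_k^{\mathrm{ss}}$ arises from an admissible pair.*

*Proof.* Put $L=L_x$ and choose bases as in Lemma (1.1). By Lemma (1.5), $L_K$ is a subalgebra of $\mathrm M(n,K)^d$ isomorphic to $K^n$. So $L$ is an étale subalgebra of $\mathrm M(n,k_1)$ of degree $n$ over $k$, and $M$ is an $\widetilde L$–module.

The algebra $\widetilde L_K=K^{dn}$ acts on $M_K=K^{dn}$ coordinatewise, so $M$ is faithful. As $\widetilde L$ is a product of fields and $\dim_kM=\dim_k\widetilde L$, the module $M$ is free of rank one. Let $z_0$ be a generator. Its $dn$ coordinates are non-zero, and we rescale the basis vectors to make them all $1$. This only multiplies the $c_i$ by non-zero scalars.

Identify $\widetilde L$ with $M$ by $z\mapsto z_0z$. Then (1.2) reads $x=\lambda\circ\mathrm N$, where $\lambda:L_K\to K^m$ sends $e_i$ to $c_i$. Since $x$ is defined over $k$, so is $\lambda$ by (1.8). The independence condition on the $c_i$ gives (1.7).

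Q.E.D.

**Proposition (1.10)** *Let $x=\lambda\circ\mathrm N$ and $x'=\lambda'\circ\mathrm N$ arise from admissible pairs $(L,P)$ and $(L',P')$. The elements $(g,h)\in G_R$ with $x=(g,h)x'$ correspond bijectively to the pairs $(t,\phi)$, where $t\in(\widetilde{L'}_R)^\times$, $\phi:L_R\to L'_R$ is an isomorphism of $R$–algebras, and*
$$\mathrm N(t)\,\phi(P_R)=P'_R.$$
*The correspondence is given by $zg=t\,\phi(z)$, with $\phi$ extended $k_1$–linearly.*

*Proof.* Suppose $x=(g,h)x'$. By (1.4), $\phi(a)=g^{-1}ag$ is an isomorphism $L_R\to L'_R$, and $(za)g=(zg)\phi(a)$. Let $t$ be the image of $1\in\widetilde L_R$ under $g$. Then $zg=t\phi(z)$ by $k_1$–linearity, and $t$ is a unit because $g$ is surjective.

For any $g$ of this form, $x'(zg)=\lambda'(\mathrm N(t)\phi(\mathrm N(z)))$. So by (1.8), the equation $x=(g,h)x'$ is equivalent to
$$\lambda(y)=h\,\lambda'(\mathrm N(t)\phi(y))\quad\text{for all }y\in L_R.$$
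Two linear surjections $L_R\to R^m$ differ by an element of $\mathrm{GL}(m,R)$ if and only if their kernels agree, and that element is unique. Here the kernels agree precisely when $\mathrm N(t)\phi(P_R)=P'_R$.

Q.E.D.

**Theorem (1.11)** (1) *The map $x\mapsto L_x$ sends $G_k\backslash V_k^{\mathrm{ss}}$ onto the set of isomorphism classes of étale algebras of degree $n$. It is bijective in case* (1). *In cases* (2), (3), *the assignment $\delta\mapsto(L,k\delta)$ identifies the fiber over $L$ with*
$$\mathrm{Aut}_k(L)\,\backslash\,L^\times/\,k^\times\mathrm N(\widetilde L^\times).$$

(2) *Let $x\in V_k^{\mathrm{ss}}$ and $L=L_x$. Conjugation on $L$ gives an exact sequence of algebraic groups over $k$*
$$1\to G_x^0\to G_x\to\mathrm{Aut}(L)\to1,$$
*in which the map to $\mathrm{Aut}(L)$ is surjective on $K$–points. In case* (1), *$G_x^0\cong\mathrm{GL}(1)_{\widetilde L}$. In cases* (2), (3),
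$$G_x^0\cong\{t\in\mathrm{GL}(1)_{\widetilde L}\mid\mathrm N(t)\in\mathrm{GL}(1)_k\}.$$

*Proof.* Statement (1) is Proposition (1.9) together with Proposition (1.10) for $R=k$.

For (2), take $x'=x$ in Proposition (1.10) and let $R$ vary. The kernel $T$ of $G_x\to\mathrm{Aut}(L)$ has $T_R=\{t\mid\mathrm N(t)P_R=P_R\}$, which by (1.7) is the group stated. Over $K$ it is either all of $\mathrm{GL}(1)^{dn}$ or the subgroup on which $t_i^{(1)}\cdots t_i^{(d)}$ is independent of $i$. The latter equations can be solved for $t_2^{(1)},\dots,t_n^{(1)}$, so $T$ is a torus. Since $\mathrm{Aut}(L)$ is finite étale, $T=G_x^0$. Finally, every unit of $L_K$ is a norm, so over $K$ every $\phi$ admits a suitable $t$.

Q.E.D.

Let $k(x)$ be the splitting field of $L_x$, and let $\mathfrak{Ex}_n$ be the set of splitting fields of étale algebras of degree $n$. For $n\le3$ such an algebra is determined by its splitting field. So Theorem (1.11) describes the map
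$$\alpha_V:G_k\backslash V_k^{\mathrm{ss}}\to\mathfrak{Ex}_n,\qquad x\mapsto k(x),$$
and shows that $G_x^0$ depends, up to isomorphism, only on $k(x)$.

**Remark (1.12)** This is the map called $\alpha_V$ in [8]. There one writes $x=(g,h)w$ over $K$, for a base point $w$ with $L_w=k^n$ which we recall in §§2–4. One then sends $\eta\in\mathrm{Gal}(K/k)$ to the class of $(g,h)^{-1}(g,h)^\eta$ in $G_w/G_w^0=\mathfrak S_n$. By (1.4), the primitive idempotents of $(L_x)_K$ are the $ge_ig^{-1}$, and $\eta$ permutes them as conjugation by $g^{-1}g^\eta$ permutes the $e_i$. Both definitions therefore give the same field.

To write down representatives, use a $k$–basis $\omega_1,\dots,\omega_n$ of $L$ as the $k_1$–basis of $\widetilde L$. Since $\mathrm N(\sum_iz_i\omega_i)=\prod_j\sum_iz_i^{(j)}\omega_i$, the coefficient of $z^{(1)}_{i_1}\cdots z^{(d)}_{i_d}$ in (1.6) is

(1.13) $$\lambda(\omega_{i_1}\cdots\omega_{i_d}).$$

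In §§2–4 we take $k_1$ to be a field, as in [8], and abbreviate $\mathrm{Tr}_{L/k}$ to $\mathrm{Tr}$.

## §2. The $D_4$ case with a quadratic twist

Let $L$ be a quadratic étale algebra with basis $\omega_1,\omega_2$. The trace form is non-degenerate, so $\lambda(y)={}^t(\mathrm{Tr}(\omega_1y),\mathrm{Tr}(\omega_2y))$ has kernel $0$. By (1.13) it gives the pair

(2.1) $$x_l=(\mathrm{Tr}(\omega_i\omega_j\omega_l))_{i,j},\qquad l=1,2.$$

The idempotent basis of $k\times k$ yields $w=(\mathrm{diag}(1,0),\mathrm{diag}(0,1))$. The basis $1,-\alpha$ of a quadratic field $k(\alpha)$ yields the element $w_\alpha$ of [8, (2.8)]. Theorem (1.11) becomes the following.

**Theorem (2.2)** *In case* (1), *$\alpha_V$ is a bijection onto $\mathfrak{Ex}_2$, and the orbits are represented by* (2.1). *The group $G_x^0$ is $\mathrm{GL}(1)_{k_1}\times\mathrm{GL}(1)_{k_1}$ if $k(x)$ is $k$ or $k_1$, and is $\mathrm{GL}(1)_{k_1k(x)}$ otherwise.*

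Let $\mathrm{Zero}(x)\subset\mathbb P^1$ be the subscheme defined by $F_x$.

**Corollary (2.3)** *For $x\in V_k^{\mathrm{ss}}$ we have $\mathrm{Zero}(x)\cong\mathrm{Spec}\,L_x$. In particular $k(x)$ is the splitting field of $F_x$.*

*Proof.* Write $x=\lambda\circ\mathrm N$. Then $F_x(v)$ is a non-zero multiple of $\prod_i(v\lambda(e_i))$. As $\lambda$ is defined over $k$, sending $e_i$ to the zero of $v\lambda(e_i)$ is a Galois equivariant bijection.

Q.E.D.

## §3. The $D_4$ case with a cubic twist

Let $L,\omega_1,\omega_2$ be as in §2, and let $\nu$ be the non-trivial automorphism of $L$. For $\beta\in L^\times$, the map $\lambda(y)=\mathrm{Tr}(\beta y)$ gives the cube

(3.1) $$x_\beta=\sum_{i,j,l}\mathrm{Tr}(\beta\omega_i\omega_j\omega_l)\,e_{ijl},\qquad e_{ijl}=z_i^{(1)}z_j^{(2)}z_l^{(3)}.$$

For the idempotent basis of $k\times k$ this is $\beta_1e_{111}+\beta_2e_{222}$, and $\beta=1$ gives $w$. For the basis $1,-\alpha$ of a quadratic field $k(\alpha)$, expanding the trace gives
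$$x_\beta=g_\alpha(\beta e_{111}+\beta^\nu e_{222}),\qquad g_\alpha=\left(\begin{pmatrix}1&1\\-\alpha&-\alpha^\nu\end{pmatrix},1\right).$$

**Theorem (3.2)** *In case* (2), *$\alpha_V$ is onto $\mathfrak{Ex}_2$, and $\beta\mapsto x_\beta$ induces bijections*
$$\mathfrak S_2\backslash(k^\times/\mathrm N_{k_1/k}(k_1^\times))^2/k^\times\cong\alpha_V^{-1}(k),$$
$$\mathfrak S_2\backslash k(\alpha)^\times/k^\times\mathrm N_{k_1(\alpha)/k(\alpha)}(k_1(\alpha)^\times)\cong\alpha_V^{-1}(k(\alpha)).$$
*Here $\mathfrak S_2$ acts through $\nu$, and $k^\times$ is embedded diagonally in the first line. On these fibers $G_x^0$ is respectively*
$$\{(t_1,t_2)\in\mathrm{GL}(1)_{k_1}^2\mid\mathrm N_{k_1/k}(t_1)=\mathrm N_{k_1/k}(t_2)\},$$
$$\{t\in\mathrm{GL}(1)_{k_1(\alpha)}\mid\mathrm N_{k_1(\alpha)/k(\alpha)}(t)\in\mathrm{GL}(1)_k\}.$$

*Proof.* Let $\delta_0$ span the kernel of $\mathrm{Tr}$. In $L_K=K^2$ it has the form $(s,-s)$ with $s\ne0$, so it is a unit and $\delta_0^\nu=-\delta_0$. The cube $x_\beta$ arises from the admissible pair $(L,k\delta_0\beta^{-1})$. The map $\beta\mapsto\delta_0\beta^{-1}$ permutes $L^\times/k^\times\mathrm N(\widetilde L^\times)$ and commutes there with $\nu$. Now apply Theorem (1.11).

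Q.E.D.

**Corollary (3.3)** *If $\operatorname{char}k\ne2$, then $k(x)=k(\sqrt{\Delta(x)})$ for $x\in V_k^{\mathrm{ss}}$.*

*Proof.* The definition of $F_x$ gives $\Delta((g,h)x)=h^4\,\mathrm N_{k_1/k}(\det g)^2\Delta(x)$, so it suffices to consider $x_\beta$. In the two cases above, $\Delta(x_\beta)$ equals $(\beta_1\beta_2)^2$ and $(\alpha-\alpha^\nu)^6(\beta\beta^\nu)^2$.

Q.E.D.

## §4. The $E_6$ case with a quadratic twist

Let $L$ be a cubic étale algebra with basis $\omega_1,\omega_2,\omega_3$, and let $\mu_1,\mu_2$ be a basis of the kernel of $\mathrm{Tr}$. The orthogonal complement of this kernel under the trace form is $k$. So for $\beta\in L^\times$, the map $\lambda(y)={}^t(\mathrm{Tr}(\beta\mu_1y),\mathrm{Tr}(\beta\mu_2y))$ has kernel $k\beta^{-1}$. It gives the pair $x_\beta=(x_1,x_2)$ with

(4.1) $$x_l=(\mathrm{Tr}(\beta\mu_l\omega_i\omega_j))_{i,j}.$$

For $L=k^3$, take the idempotent basis and $\mu_1=(1,-1,0)$, $\mu_2=(0,-1,1)$. Then $x_\beta$ is
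$$w(\beta_1,\beta_2,\beta_3)=(\mathrm{diag}(\beta_1,-\beta_2,0),\ \mathrm{diag}(0,-\beta_2,\beta_3)),$$
and the base point is $w=w(1,1,1)$.

Any other $L$ is generated by one element $\alpha$. Let $f$ be its characteristic polynomial, and let $\alpha_i,\beta_i$ be the images of $\alpha,\beta$ under the three homomorphisms $L\to K$. The columns $q_i={}^t(-1,\alpha_i)/f'(\alpha_i)$ satisfy $q_1+q_2+q_3=0$. So we may take $\omega_i=\alpha^{i-1}$, $\mu_1=-1/f'(\alpha)$ and $\mu_2=\alpha/f'(\alpha)$. Then $\lambda(e_i)=\beta_iq_i$, and hence
$$x_\beta=(P_\alpha,Q_\alpha)\,w(\beta_1,\beta_2,\beta_3),\qquad P_\alpha=(\alpha_j^{i-1})_{i,j},\quad Q_\alpha=(q_1\ \ q_3).$$
These are the representatives in [8, (4.9)].

**Theorem (4.2)** *In case* (3), *$\alpha_V$ is onto $\mathfrak{Ex}_3$. Through $\beta\mapsto x_\beta$, the fiber belonging to $L$ and the group $G_x^0$ on it are as follows.*

(1) *For $L=k^3$, the fiber is $\mathfrak S_3\backslash(k^\times/\mathrm N_{k_1/k}(k_1^\times))^3/k^\times$, with $k^\times$ embedded diagonally. The group $G_x^0$ consists of the triples in $\mathrm{GL}(1)_{k_1}^3$ with equal norms.*

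(2) *For $L=k'\times k$ with $k'\ne k_1$ a quadratic field, the fiber is*
$$\mathrm{Gal}(k'/k)\backslash k'^\times/\mathrm N_{k_1k'/k'}((k_1k')^\times),$$
*where $b\in k'^\times$ stands for $\beta=(b,1)$. The group $G_x^0$ consists of the $(t,s)\in\mathrm{GL}(1)_{k_1k'}\times\mathrm{GL}(1)_{k_1}$ with $\mathrm N_{k_1k'/k'}(ts^{-1})=1$.*

(3) *For $L=k_1\times k$, the fiber is one orbit and $G_x^0\cong\mathrm{GL}(1)_{k_1}\times\mathrm{GL}(1)_{k_1}$.*

(4) *For a cubic field $L$, the fiber is*
$$\mathrm{Aut}_k(L)\backslash L^\times/k^\times\mathrm N_{k_1L/L}((k_1L)^\times),$$
*where $\mathrm{Aut}_k(L)$ is $\mathbb Z/3\mathbb Z$ if $L/k$ is cyclic and trivial otherwise. The group $G_x^0$ consists of the $t\in\mathrm{GL}(1)_{k_1L}$ with $\mathrm N_{k_1L/L}(t)\in\mathrm{GL}(1)_k$.*

*Proof.* Apply Theorem (1.11) with $\delta=\beta^{-1}$. This gives (1) and (4) directly.

For $L=k'\times k$, the map $(b,c)\mapsto b/c$ identifies $L^\times/k^\times$ with $k'^\times$. It carries $\mathrm N(\widetilde L^\times)$ onto the group of norms from $k_1\otimes k'$, since that group contains $\mathrm N_{k_1/k}(k_1^\times)$. This gives (2).

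If $k'=k_1$, then $k_1\otimes k'\cong k'\times k'$ and the norm is the product map, which is onto. The group $G_x^0$ consists of the $(t_1,t_2,s)\in\mathrm{GL}(1)_{k_1}^3$ with $t_1t_2=\mathrm N_{k_1/k}(s)$. Eliminating $t_2$ gives (3).

Q.E.D.

The proof of Corollary (2.3) applies unchanged and gives the following.

**Corollary (4.3)** *For $x\in V_k^{\mathrm{ss}}$ we have $\mathrm{Zero}(x)\cong\mathrm{Spec}\,L_x$, and $k(x)$ is the splitting field of $F_x$.*

## §5. Comparison of the methods

In cases (1), (3), the equations (1.3) say that $a$ is self-adjoint for both Hermitian forms. If $x_1$ is invertible, then $L_x=k[x_2x_1^{-1}]$. Proposition (1.9) then reduces to the classical treatment of a pencil by a self-adjoint operator (compare [4, §4.2] for symmetric matrices).

That treatment has no direct counterpart in case (2) when $k_1$ is a field. The Galois group permutes the three ways of slicing the cube into a pencil, and none of them is rational. The equations $X_1=X_2=X_3$ are symmetric in the three factors, and so they do make sense over $k$. Expressing them through elements of trace zero involves no division by $2$ or $3$.

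In [8] and [10], the orbits are reached through base points, their stabilizers, and exact sequences in Galois cohomology, with separate computations for the various types of $L$. Here Proposition (1.10) gives the equivalence of orbits and the stabilizers in one step, and the type of $L$ plays no part in the proof. In [5] and [9], one first constructs non-linear covariants of $x$ and proves the identities they satisfy. Those constructions yield more, namely the link with Jordan algebras and the integral orbits. For the rational orbits, they can be replaced by the linear equations (1.3) and the two evaluations in Lemma (1.5).
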